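# Prophet Inequalities: The Exact Exponent of $k$ Selections against the Top $\ell$ Items

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker selects $k$ items online from an i.i.d. sequence and is compared with the average of the top $\ell$ items. For $k=1$, Molina, Gast, Loiseau and Perchet characterized the optimal competitive ratio and showed that it exceeds $1-e^{-\ell}$. We determine the exponent of the optimal loss for every $k$. For $k=O(\ell)$, the loss equals $e^{-\ell\mathcal E(k/\ell)}$ up to polynomial factors, where $\mathcal E$ is an explicit function with $\mathcal E(0)\approx3.464$. For $k\ge2\ell$, it is $\exp(-\Theta(\ell(1+1/\ell)^k))$, which is doubly exponential in $k$. When $k=O(\ell)$, the same exponent holds for non-identical distributions, provided the order can be chosen. Finally, we disprove the conjectured exact formula for the ratio, for every $k\ge2$ and every $\ell$.

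## 1 Introduction

A seller with limited stock has to answer each buyer before meeting the next. Prophet inequalities measure the cost of this constraint by comparing the seller with a prophet who sees all values at once. With one selection, the optimal ratio is $1/2$ for independent values [KS77] and about $0.745$ for i.i.d. values [HK82, Ker86, CFH+17].

Kennedy [Ken85] replaced the maximum by the average of the top $\ell$ values, and obtained the ratio $\ell/(\ell+1)$ for independent values. He also considered several selections [Ken87]. Molina, Gast, Loiseau and Perchet [MGLP24] solved the i.i.d. problem with one selection: the optimal ratio $\mathrm{CR}_\ell$ is the root of an integral equation, and $\mathrm{CR}_\ell>1-e^{-\ell}$. For $k\ge2$ selections they gave a lower bound, valid as the number of items tends to infinity and defined by $k$ coupled differential equations. They conjectured that this bound is tight.

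**Contributions.** Let $X_1,\dots,X_n$ be i.i.d., non-negative and integrable, with $n\ge\max(k,\ell)$. Let $V$ be the largest expected sum of at most $k$ values selected online, and let $\mathrm{OPT}$ be the expected sum of the top $\ell$ values. As in [MGLP24], set
$$\mathrm{CR}_{k,\ell}(n)=\inf_F\frac{V/k}{\mathrm{OPT}/\ell}.$$
Constant values and very rare values show that this is at most $\min(1,\ell/k)$. We study the *loss*
$$L_{k,\ell}(n)=1-\frac{\mathrm{CR}_{k,\ell}(n)}{\min(1,\ell/k)},\qquad L_{k,\ell}=\sup_nL_{k,\ell}(n).$$
Thus $L_{k,\ell}$ is the least $L$ for which $V\ge(1-L)\min(1,k/\ell)\,\mathrm{OPT}$ always holds, and $L_{1,\ell}=1-\mathrm{CR}_\ell$.

Put $I(u)=u-1-\ln u$ and $\chi(\theta)=(e^\theta-1)/\theta$. Call $(a,b)$ *admissible* if $0<a\le b$ or $b\le a<0$. For $\alpha\ge0$, define
$$\Phi_\alpha(a,b)=b\left[\alpha-\chi(a)-\int_a^bI\!\left(\frac{\chi(a)}{\chi(\theta)}\right)\frac{d\theta}{\theta^2}\right],\qquad \mathcal E(\alpha)=\sup_{(a,b)\text{ admissible}}\Phi_\alpha(a,b).$$

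**Theorem 1.1.** *There is an absolute constant $C$ such that for all $k,\ell\ge1$, with $\alpha=k\ln(1+1/\ell)$,*
$$\left|\ln\frac1{L_{k,\ell}}-\ell\,\mathcal E(\alpha)\right|\le Ce^\alpha\ln(\ell+1).$$
*The same holds with $\liminf_nL_{k,\ell}(n)$ in place of $L_{k,\ell}$. In particular, if $k\le A\ell$, then $L_{k,\ell}=(\ell+1)^{O_A(1)}e^{-\ell\mathcal E(k/\ell)}$.*

Let $u_*\approx6.305$ and $r_*\approx19.06$ be the roots above $1$ of $\ln u+1/u=2$ and $\ln r+1/r=3$. Put $\kappa=I(u_*)\approx3.464$ and $\kappa'=2r_*^2/(r_*-1)^2\approx2.228$.

**Corollary 1.2.**

1. *For fixed $k$ and $\ell\to\infty$, $L_{k,\ell}=\ell^{O(1)}e^{-\kappa\ell}$.*
2. *If $\sqrt{\ell\ln\ell}\ll|k-\ell|\ll\ell$, then $\ln(1/L_{k,\ell})\sim\kappa'(k-\ell)^2/\ell$.*
3. *Uniformly over $\ell\ge1$ and $k\ge2\ell$, $\ln(1/L_{k,\ell})=\Theta(\ell(1+1/\ell)^k)$.*

For $k=1$, the first item can also be extracted from the integral equation of [MGLP24]. The last item says, for example, that $k$ selections recover all but a fraction $e^{-\Theta(2^k)}$ of the expected maximum. Table 1 compares these exponents with those of the best static threshold, which follow from [MGLP24, Theorem 1.4].

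| Regime | Static threshold | Optimal policy |
|---|---|---|
| $k$ fixed | $\ell$ | $3.464\,\ell$ |
| $k$ near $\ell$, as in item 2 | $0.5\,(k-\ell)^2/\ell$ | $2.228\,(k-\ell)^2/\ell$ |
| $k\ge2\ell$ | $\Theta(k\ln(k/\ell))$ | $\Theta(\ell(1+1/\ell)^k)$ |

*Table 1: Leading term of $\ln(1/\text{loss})$.*

The exponent does not require identical distributions. Define $L^{\mathrm{ord}}_{k,\ell}$ like $L_{k,\ell}$, but for arbitrary independent values, inspected in an order that the decision maker fixes in advance. Clearly $L^{\mathrm{ord}}_{k,\ell}\ge L_{k,\ell}$.

**Theorem 1.3.** *If $k\le A\ell$, then*
$$\ln(1/L^{\mathrm{ord}}_{k,\ell})=\ell\,\mathcal E(k/\ell)+O_A\big(\ell^{2/3}\ln(\ell+1)\big).$$

For one selection, choosing the order therefore reduces Kennedy's loss $1/(\ell+1)$ to $e^{-(\kappa+o(1))\ell}$.

Our last result concerns the lower bound $\underline{\mathrm{CR}}_{k,\ell}$ of [MGLP24, Theorem 1.3], recalled in Section 6. It refutes the tightness conjecture in Section 5.2 of that paper.

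**Theorem 1.4.** *For all $k\ge2$ and $\ell\ge1$, $\ \liminf_n\mathrm{CR}_{k,\ell}(n)>\underline{\mathrm{CR}}_{k,\ell}$.*

We do not obtain the exact ratio for $k\ge2$, and we do not decide whether $L^{\mathrm{ord}}_{k,\ell}=L_{k,\ell}$. When $|k-\ell|=O(\sqrt{\ell\ln\ell})$, Theorem 1.1 only says that the loss is at least inverse polynomial. A logarithmic error term is unavoidable: at $k=\ell$ the main term is bounded, while $L_{\ell,\ell}=O(\ell^{-1/2})$ [AM23].

**Roadmap.** Section 2 describes the pairs that attain $\mathcal E$. Section 3 gives the algorithm and Section 4 the matching instance. Sections 5 and 6 treat Theorems 1.3 and 1.4. Full proofs are in Section 7, and further literature is discussed in Section 8.

## 2 The exponent and its maximizers

Throughout, $m=\ell+1$, $\rho=m/\ell$, and $C$ denotes absolute constants that may change from line to line. We have $1/m<\ln\rho<1/\ell$. So $\alpha=k\ln\rho$ is below $1$ in the *scarce* case $k\le\ell$, and above $1$ in the *abundant* case $k>\ell$. For an admissible pair, write
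$$v=\chi(a),\qquad u=u(\theta)=v/\chi(\theta),\qquad w=ue^\theta .$$
Let $\Psi(u,w)=u-w+w\ln(w/u)$. This is the relative entropy, per unit time, of a Poisson process of rate $w$ with respect to one of rate $u$.

**Lemma 2.1.** *Let $\alpha>0$, $\alpha\ne1$. Then $\mathcal E(\alpha)$ is attained at a pair $(a,b)$ with $v$ strictly between $1$ and $\alpha$. The map*
$$t(\theta)=\int_a^\theta\frac{1-u(\vartheta)}{v\vartheta^2}\,d\vartheta$$
*sends the segment from $a$ to $b$ bijectively onto $[0,1]$. Regard $u,w$ as functions of $t$, and put $z(t)=\int_0^tw$ and $\beta=u(w-1)/(1-u)$. Then:*

1. *$u(0)=1$, $\ \frac d{dt}I(u)=\Psi(u,w)$, $\ z(1)=\alpha$, and $I(u(1))=\mathcal E(\alpha)$.*
2. *$\beta\ge uw/2$, $\ \int_0^1\beta\le5$, $\ u\le u_*$, and $I(u)\le e^{z+5}$.*
3. *$e\le b/a\le e^{\alpha+5}$. Moreover $|a|\le\ln(1/\alpha)$ if $\alpha<1$, and $a\le\ln2$ if $\alpha>1$.*

*Also $\mathcal E(0)=\kappa$, and for $\alpha=0$ items 1 and 2 hold with $w=0$ and with $u\ge1$ given by $\ln u+1/u-1=t$.*

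*Sketch of proof.* Item 1 restates the first-order conditions in $a$ and $b$. The estimates come from $t(b)=1$. See Section 7.1.

Informally, this curve describes the most likely way for the policy to fail. The policy accepts at rate about $\ell u(t)$, while selections actually occur at rate about $\ell w(t)$.

As a finite supremum of affine functions on $[0,\infty)$, $\mathcal E$ is convex and continuous, and $b$ is a subgradient at $\alpha$. Items 2 and 3 therefore give
$$\mathcal E(\alpha)\le e^{\alpha+5},\qquad \ell\,|\mathcal E(\alpha)-\mathcal E(\alpha')|\le Ce^\alpha\ln m\quad\text{if }|\alpha-\alpha'|\le1/\ell. \tag{2.1}$$

## 3 Guarantees for any number of items

### 3.1 The threshold algorithm

We allow the $X_i$ to be independent with different distributions. We may assume that they have no atoms, since adding independent uniform noise on $[0,\eta]$ changes $V$ and $\mathrm{OPT}$ by at most $(k+\ell)\eta$. We exclude $k=\ell=1$, where the claimed guarantees are trivial.

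Let $Z(x)$ be the number of values above $x$, and let $Z_{-i}(x)$ be the same count without item $i$. Fix an admissible pair, negative in the scarce case and positive in the abundant case. Put $\mu=\ell-1$ in the scarce case and $\mu=\ell+1$ in the abundant case. Choose $T_0\ge0$ with $\mathbb EZ(T_0)=\mu$.

For $\theta$ of the sign of $a$, let $T(\theta)$ be the point $T$ nearest to $T_0$ such that
$$\ln\mathbb Ee^{\theta Z(T)}\le\theta\mu v. \tag{3.1}$$
Here $T$ ranges over $[0,T_0]$ in the scarce case and over $[T_0,\infty)$ in the abundant case. Such points exist: take $T=0$ in the first case and $T$ large in the second.

**Lemma 3.1.** *If $T=T(\theta)\ne T_0$, then $|\theta|>|a|$, equality holds in (3.1), and*
$$\Pr(Z(T)=\mu)\ge\frac{e^{-\mu I(u(\theta))}}{4\mu}.$$

*Sketch of proof.* Tilt $Z(T)$ to have mean $\mu$. By concavity, this costs no more than it would for a Poisson variable. See Section 7.2.

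> **Algorithm 1.** *Input:* numbers $\theta_{i,j}$ for $i\in[n]$ and $j\in[k]$.
> For $i=1,\dots,n$: if $j-1<k$ items have been selected so far, select item $i$ if and only if $X_i>T(\theta_{i,j})$.

Let $c_i(\theta)=\ln\mathbb E\exp(\theta\mathbf 1\{X_i>T(\theta)\})$, which lies between $0$ and $\theta$. Call an array $(f_{i,j})$, with $0\le i\le n$ and $0\le j\le k$, a *barrier* if it meets two conditions. First, for $i,j\ge1$ and $\theta=\theta_{i,j}$,
$$f_{i-1,j}\ge f_{i,j}+c_i(\theta),\qquad f_{i-1,j-1}\ge f_{i,j}+c_i(\theta)-\theta. \tag{3.2}$$
Second, all $f_{0,j}\le0$ in the scarce case, and all $f_{i,0}\le0$ in the abundant case.

In the scarce case we also need a condition on the order. With $G_i=\mathbb E(X_i-T_0)_+$ and $G=\sum_iG_i$, it reads
$$\sum_{h\le i}\Big(G_h-\frac G\mu\Pr(X_h>T_0)\Big)\ge0\quad\text{for all }i. \tag{3.3}$$
For i.i.d. values it holds with equality.

**Proposition 3.2.** *Let $f$ be a barrier, and assume (3.3) in the scarce case. Suppose that whenever $T=T(\theta_{i,j})\ne T_0$,*
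$$e^{-f_{i-1,j}}\le\frac{\Pr(Z(T)<\ell)}\ell\ \text{ (scarce)},\qquad e^{-f_{i-1,j-1}}\le\frac{\Pr(Z_{-i}(T)\ge\ell)}m\ \text{ (abundant)}. \tag{3.4}$$
*Then Algorithm 1 earns at least $(1-2e^{-f_{n,k}})\min(1,k/\ell)\,\mathrm{OPT}$.*

*Sketch of proof.* The barrier bounds the probability of falling behind schedule, or of running ahead of it. By (3.4), the algorithm then moves its threshold far from $T_0$ less often than the prophet does. See Section 7.3.

### 3.2 Choosing the parameters

Let $k\le A\ell$, and let $(a,b)$ be the pair of Lemma 2.1 at $\alpha=k\ln\rho$. Let $\Theta$ be a closed subset of the segment from $a$ to $b$ that contains both ends. For $K\ge0$, put $s(\theta)=\mu I(u(\theta))+K$ and
$$M_i(\theta)=\sum_{h\le i}\frac{c_h(\theta)}\theta+\frac in\Big(\mu v-\sum_{h\le n}\frac{c_h(\theta)}\theta\Big),$$
$$f_{i,j}=\max_{\theta\in\Theta}\ \theta\Big[j-M_i(\theta)-\int_a^\theta\frac{s(\vartheta)}{\vartheta^2}\,d\vartheta\Big].$$
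Let $\theta_{i,j}$ be a maximizer. The integral term is modeled on Herbst's argument for concentration of measure [Led01].

**Lemma 3.3.** *This array is a barrier, and $f_{n,k}\ge\ell\mathcal E(\alpha)-O_A(K+\ln m)$. If $\theta=\theta_{i,j}$ and $\theta'\in\Theta$ has $|\theta'|<|\theta|$, then*
$$f_{i,j}\ge s(\theta')-\frac{|M_i(\theta)-M_i(\theta')|}{|1/\theta'-1/\theta|}. \tag{3.5}$$
*Condition (3.4) holds if $f_{i,j}\ge\mu I(u(\theta_{i,j}))+|b|+\ln(4m^2)$ whenever $\theta_{i,j}\ne a$.*

**Proposition 3.4.** *For all $k,\ell$, we have $\ln(1/L_{k,\ell})\ge\ell\mathcal E(\alpha)-Ce^\alpha\ln m$. If $k>\ell$, then for all $0<a\le1$ and $b\ge a$,*
$$\ln(2/L_{k,\ell})\ge m\,\Phi_\alpha(a,b)-C\,(b/a)\ln m. \tag{3.6}$$

*Sketch of proof.* For i.i.d. values $M_i$ does not depend on $\theta$, and Lemma 3.3 settles the scarce case. In the abundant case we use a modified barrier, which works for arbitrarily large $k$. Section 7.4 proves both statements.

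## 4 Tightness of the exponent

The hard instance has a ladder of value levels. Each level is weighted inversely to the probability that the prophet's cutoff reaches it. A good policy can then use an extreme acceptance rate only in an unlikely state. In the next lemma, $e^{-\sigma_j(t)}$ is a tail probability of the number of selections made by time $t$, and $mU_j(t)$ is an acceptance rate.

**Lemma 4.1.** *Let $\liminf_nL_{k,\ell}(n)<\varepsilon<1$. Put $k'=k-1$ in the scarce case and $k'=k+1$ in the abundant case. There are functions $\sigma_j\ge0$ and $0<U_j\le C$ on $(0,1]$, for $0\le j\le k'$, such that each $\sigma_j$ is continuous and piecewise smooth, and*
$$\sigma_0'\le mU_0,\qquad \sigma_j'=mU_j\,(1-e^{\sigma_j-\sigma_{j-1}})\quad(j\ge1), \tag{4.1}$$
$$mI(U_j)\le\sigma_j+C\ln m+3\ln(1+\sigma_j). \tag{4.2}$$
*As $t\downarrow0$, $\sigma_0\to0$ and $\sigma_j=O(\ln(1/t))$. Finally,*
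$$\ln(1/\varepsilon)\le\sigma_{k'}(1)+C\ln m+3\ln(1+\sigma_{k'}(1)).$$

**Lemma 4.2.** *These functions satisfy $\sigma_{k'}(1)\le m\mathcal E(\alpha')+Ce^{\alpha'}\ln m$, where $\alpha'=k'\ln\rho$.*

*Sketch of proof.* We average $\sigma_j$ over a binomial index that follows the curve of Lemma 2.1, and apply Gronwall's inequality. The two lemmas are proved in Sections 7.5 and 7.6.

*Proof of Theorem 1.1.* The two lemmas and (2.1) give
$$\ln\big(1/\liminf_nL_{k,\ell}(n)\big)\le\ell\mathcal E(\alpha)+Ce^\alpha\ln m.$$
Proposition 3.4 gives the other direction. If $k\le A\ell$, then $|\alpha-k/\ell|\le A/(2\ell)$, and (2.1) lets us replace $\alpha$ by $k/\ell$. ∎

Corollary 1.2 is derived in Section 7.7.

## 5 Extension to non-identical distributions

For non-identical values, the only obstacles are (3.3) and the error term in (3.5). A good order takes care of both. We use the Steinitz lemma in the form of [GS80]: *finitely many vectors of norm at most $1$ in a $d$-dimensional normed space, with sum zero, can be ordered so that every partial sum has norm at most $d$.*

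*Proof of Theorem 1.3.* By Theorem 1.1, only the guarantee needs proof. Let $d=\lceil\ell^{1/3}\rceil$. Let $\Theta$ consist of $d+1$ points from $a$ to $b$ with equally spaced reciprocals.

The numbers $c_i(\theta)/\theta$ lie in $[0,1]$ and do not depend on the order. Apply the Steinitz lemma, in the maximum norm, to the vectors $(c_i(\theta)/\theta)_{\theta\in\Theta}$ minus their mean. In the scarce case, then shift the order cyclically so that it starts just after a minimum of the partial sums in (3.3). These sums end at zero, so (3.3) now holds. The shift at most doubles the Steinitz bound. Hence
$$|M_i(\theta)-\mu vi/n|\le2(d+1)\qquad\text{for all }i\text{ and all }\theta\in\Theta.$$

Suppose $\theta=\theta_{i,j}\ne a$, and let $\theta'$ be the preceding point of $\Theta$. By Lemma 2.1,
$$|1/\theta'-1/\theta|\ge\frac1{2|a|d},\qquad |a|\le\ln m,\qquad \ln\frac\theta{\theta'}\le\frac b{ad}=O_A(1/d).$$
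By (7.1) below, $|\theta\,\frac d{d\theta}I(u)|=|1-u|\,|w-v|/v$. This is at most $u_*$ in the scarce case and at most $b=O_A(1)$ in the abundant case. So (3.5) gives
$$f_{i,j}\ge s(\theta)-O_A(\ell/d+d^2\ln m).$$
Since $|b|=O_A(\ln m)$, the last condition of Lemma 3.3 holds for some $K=O_A(\ell^{2/3}\ln m)$. Proposition 3.2 and (2.1) finish the proof. ∎

## 6 The bound from the differential system is not tight

Let $\gamma_\ell$ be the distribution function of a $\mathrm{Gamma}(\ell,1)$ variable $\Gamma_\ell$. We restate Theorem 1.3 and Proposition 5.4 of [MGLP24]. There are positive numbers $\eta_1=\mathrm{CR}_\ell/\ell,\ \eta_2,\dots,\eta_k$ and increasing $C^1$ bijections $g_j$ of $[0,1]$ such that
$$\eta_jg_j'=Q_{j-1}-Q_j,\qquad Q_0=1,\qquad Q_j=\ell\eta_j\,\gamma_{\ell+1}(\gamma_\ell^{-1}(g_j)). \tag{6.1}$$
In their notation, $g_j=b^j$ and $\eta_{j-1}/\eta_j=\theta_{j,\ell}$. The monotonicity of $g_j$ is shown in the proof of their proposition. Their lower bound is
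$$\underline{\mathrm{CR}}_{k,\ell}=\frac\ell k\sum_{j\le k}\eta_j.$$

*Sketch of proof of Theorem 1.4.* The policy behind (6.1) earns the same fraction of the prophet's reward on every instance. If the bound were tight, this policy would be optimal on some limiting instance. But its acceptance rate starts at zero whatever the remaining stock. Optimality then forces the last two units to have the same initial marginal value, which is impossible. See Section 7.8.

## 7 Detailed proofs

### 7.1 Proof of Lemma 2.1

The function $\xi=1/\chi$ is convex and decreasing. It satisfies $1/2\le|\xi'|\le1$ on $(-\infty,0]$ and $|\xi'|\ge1/3$ on $[0,1]$. Also $(1-u)/v=\xi(a)-\xi(\theta)$. Hence $t(\theta)$ increases with $|\theta|$. Differentiation gives
$$\partial_v\Phi_\alpha=b\,(t(b)-1),\qquad \partial_b\Phi_\alpha=\big(\Phi_\alpha-I(u(b))\big)/b.$$

*Existence.* We have $\Phi_\alpha(\ln\alpha,\ln\alpha)=\alpha\ln\alpha-\alpha+1>0$. A positive value of $\Phi_\alpha$ forces $v$ to lie strictly between $1$ and $\alpha$, so $a$ is bounded. Since $I(u(\theta))$ grows linearly in $|\theta|$, it also forces $b$ to be bounded. Along a maximizing sequence, $b$ stays away from $0$ because $\Phi_\alpha\le|b||\alpha-1|$.

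For such $b$, we have $t(b)\to\infty$ uniformly as $a\to0$, while $t(b)=0$ at $a=b$. By the formula for $\partial_v\Phi_\alpha$, the supremum is attained at an interior point. There $t(b)=1$ and $\Phi_\alpha=I(u(b))$.

*Item 1.* Direct computation gives
$$w-u=v\theta,\qquad \Psi(u,w)=\theta(w-v),\qquad \frac{dI(u)}{d\theta}=(1-u)(\ln\chi)'=\frac{(1-u)(w-v)}{v\theta}. \tag{7.1}$$
Hence $\frac d{dt}I(u)=\Psi(u,w)$. Integration by parts then gives
$$z(1)=v+\int_a^b\frac{dI(u)}\theta=v+\frac{I(u(b))}b+\int_a^b\frac{I(u)}{\theta^2}\,d\theta=\alpha .$$
For later use, note that $(w+\beta)\,dt=d\theta/\theta$, and that $w=v/\chi(-\theta)$ increases with $\theta$ and equals $e^a$ at $\theta=a$.

*Items 2 and 3, case $\alpha<1$.* Here $w\le e^a<1\le u$. So $\alpha=z(1)\le e^a$.

With $r=b/a$, the bounds on $\xi'$ turn $t(b)=1$ into $1\le\ln r+1/r-1\le2$. Thus $e\le r\le e^3$ and $\int\beta\le\ln r\le3$.

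Next, $\Psi(u,w)\le u$. So $\int_1^{u(1)}I'(x)\,dx/x\le1$, which means $u\le u_*$ and $I(u)\le\kappa$.

Finally, $uw=v^2(\theta/2)^2/\sinh^2(\theta/2)\le1$. Hence $u-1\le(1-w)/w$, and $\beta\ge uw$.

*Items 2 and 3, case $\alpha>1$.* Here $u\le1<w$. From $1=t(b)\le1/(va)$ we get $a\le\ln2$, so $v<2$.

The bound $|\xi'|\ge1/3$ gives $\ln(\min(b,1)/a)\le4$. So the range $\theta\le1$ contributes at most $4$ to $\int\beta$. Since $\beta\le u(w+\beta)$, the range $\theta\ge1$ contributes at most $v\int_1^\infty d\theta/(e^\theta-1)\le1$.

Therefore $e^z\le\theta/a\le e^{z+5}$. As $(\ln\chi)'\le1$, (7.1) gives $I(u)\le\theta\le e^{z+5}$.

Finally, $u+w=v\theta\coth(\theta/2)\ge2$. Hence $\beta/u\ge\max(1,w-1)\ge w/2$.

*The case $\alpha=0$.* We have shown that $\mathcal E\le\kappa$ on $(0,1)$. Lower semicontinuity gives $\mathcal E(0)\le\kappa$. Conversely, as $a\to-\infty$,
$$\Phi_0(a,u_*a)\to u_*\Big(1-\int_1^{u_*}\frac{I(x)}{x^2}\,dx\Big)=\kappa .$$
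The stated curve satisfies $\frac d{dt}I(u)=u$, $u(1)=u_*$, and $\int\beta=\ln u_*$. ∎

### 7.2 Proof of Lemma 3.1

If $|\theta|\le|a|$, then $\ln\mathbb Ee^{\theta Z(T_0)}\le\mu\theta\chi(\theta)\le\theta\mu v$, so $T(\theta)=T_0$. If $T\ne T_0$, equality in (3.1) follows from continuity.

Write $Z=Z(T)$ and $g(\tau)=\tau\mu-\ln\mathbb Ee^{\tau Z}$. This function is concave, with $g(0)=0$ and $g(\theta)=\theta\mu(1-v)<0$. Also $\theta g'(0)=\theta(\mu-\mathbb EZ)\ge0$. So $g'(\tau)=0$ for some $\tau$ between $0$ and $\theta$.

The function $y\mapsto\sum_i\ln(1+y\Pr(X_i>T))$ is concave. It agrees with $\mu uy$ at $y=0$ and at $y=e^\theta-1$, so it is at least $\mu uy$ in between. Hence
$$g(\tau)\le\mu\,[\tau-u(e^\tau-1)]\le\mu I(u).$$

Under the law tilted by $e^{\tau Z}$, the variable $Z$ is a sum of independent Bernoulli variables with integer mean $\mu$. Such a sum has mode $\mu$ [Dar64]. By Markov's inequality, the $2\mu$ values $0,\dots,2\mu-1$ carry mass at least $1/2$. So the tilted probability of $Z=\mu$ is at least $1/(4\mu)$. The original probability is $e^{-g(\tau)}$ times the tilted one. ∎

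### 7.3 Proof of Proposition 3.2

Let $N_i$ be the number of selections after $i$ steps. Put $Y_{i,j}=\Pr(N_i<j)$ in the scarce case and $Y_{i,j}=\Pr(N_i\ge j)$ in the abundant case. With $p=\Pr(X_i>T(\theta_{i,j}))$, both satisfy
$$Y_{i,j}=(1-p)Y_{i-1,j}+pY_{i-1,j-1}.$$
Since $1-p+pe^\theta=e^{c_i(\theta)}$, induction using (3.2) gives $Y_{i,j}\le e^{-f_{i,j}}$.

Put $\delta=e^{-f_{n,k}}$. We may assume $\delta\le1/2$. Let $S(x)$ be the expected number of selected values above $x$. The algorithm earns $\int_0^\infty S(x)\,dx$, and $\mathrm{OPT}=\int_0^\infty\mathbb E\min(Z(x),\ell)\,dx$.

*Scarce case.* Fix $x\le T_0$ and $j\le k$. Suppose that the $j$-th selection is made with a threshold below $x$. Then $N_{i-1}<j$, where $i$ is the first step with $T(\theta_{i,j})<x$. By (3.4), this has probability at most $\eta=\Pr(Z(x)<\ell)/\ell\le1/2$. Consequently
$$S(x)\ge k(1-\delta-\eta)\ge(1-2\delta)\,k\,(1-\eta)\ge(1-2\delta)\frac k\ell\,\mathbb E\min(Z(x),\ell).$$
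In particular $S(T_0)\ge(1-2\delta)k\mu/\ell$.

All thresholds are at most $T_0$, and $r_i=\Pr(N_{i-1}<k)$ is non-increasing. Summation by parts and (3.3) give
$$\int_{T_0}^\infty S=\sum_ir_iG_i\ge\frac G\mu\sum_ir_i\Pr(X_i>T_0)=\frac G\mu S(T_0)\ge(1-2\delta)\frac k\ell\,G.$$
The levels above $T_0$ contribute at most $G$ to $\mathrm{OPT}$, so the claim follows.

*Abundant case.* Fix $x\ge T_0$ and a step $i$. If the threshold at this step exceeds $x$, then $N_{i-1}\ge j-1$, where $j$ is the least index with $T(\theta_{i,j})>x$. By (3.4), this has probability at most $\Pr(Z_{-i}(x)\ge\ell)/m\le1/2$. The stock is exhausted with probability at most $\delta$. Writing $Z=Z(x)$, we get
$$S(x)\ge(1-2\delta)\sum_i\Pr(X_i>x)\Big(1-\frac{\Pr(Z_{-i}\ge\ell)}m\Big)=(1-2\delta)\,\mathbb E\Big[Z-\frac Zm\mathbf 1\{Z>\ell\}\Big].$$
The last expectation is at least $\mathbb E\min(Z,\ell)$. At $x=T_0$ it is at least $(1-1/m)\mu=\ell$. Since $S$ is non-increasing, this also covers $x<T_0$. ∎

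### 7.4 Proofs of Lemma 3.3 and Proposition 3.4

*Lemma 3.3.* By (3.1), $\theta(M_i-M_{i-1})\ge c_i(\theta)$. Using $\theta_{i,j}$ in the maxima that define $f_{i-1,j}$ and $f_{i-1,j-1}$ gives (3.2). The boundary conditions follow from $M_0=0$ and $s\ge0$, together with $M_i\ge0$ in the abundant case.

Since $M_n=\mu v$, taking $\theta=b$ gives
$$f_{n,k}\ge\mu\mathcal E(\alpha)-|b|\,|k-\mu\alpha|-Kb/a.$$
Here $|k-\mu\alpha|\le\max(2,A)$, and Lemma 2.1 bounds $|b|$ and $b/a$. This proves the estimate on $f_{n,k}$.

Comparing the maximizer $\theta$ with $\theta'$ gives
$$f_{i,j}\ge\theta'\Big[\frac{f_{i,j}}\theta+M_i(\theta)-M_i(\theta')+\int_{\theta'}^\theta\frac s{\vartheta^2}\Big].$$
As $s$ increases with $|\vartheta|$, this rearranges to (3.5).

Finally, $f_{i-1,j}$ and $f_{i-1,j-1}$ are at least $f_{i,j}-|b|$. Both probabilities in (3.4) are at least $\Pr(Z(T)=\mu)$. So the last assertion follows from Lemma 3.1. ∎

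*Proposition 3.4, scarce case.* Let $\Theta$ be the whole segment, and take $K=|b|+\ln(4m^2)\le C\ln m$. Since $M_i=\mu vi/n$, letting $\theta'\to\theta$ in (3.5) gives $f_{i,j}\ge s(\theta_{i,j})$ whenever $\theta_{i,j}\ne a$. Now apply Lemma 3.3 and Proposition 3.2.

*Proposition 3.4, abundant case.* By Lemma 2.1, it suffices to prove (3.6). Here $v<2$. Put $\nu=mv/n$, so that $c_i(\theta)\le\theta\nu$. Define
$$s(\theta)=mI(u(\theta))\mathbf 1\{\theta\ge a\}+\ln\big(8m^2(2+\theta)\big),\qquad f(y)=\max_{\theta\ge a/4}\ \theta\Big[my-\int_{a/4}^\theta\frac s{\vartheta^2}\Big].$$
The maximum exists because $s$ grows linearly. From $e^\theta-1\ge\theta+\theta^2/2$ we get $(\ln\chi)'\le1-1/(2+\theta)$. By (7.1), it follows that $0\le s'\le m$.

Let $f_{i,j}=f(y)$ with $y=j\ln\rho-\rho vi/n$, and let $\theta$ be a maximizer at $y$. Clearly $f_{i,0}\le0$. The entries $f_{i-1,j}$ and $f_{i-1,j-1}$ correspond to shifting $y$ by $h=\rho v/n$ and by $h=\rho v/n-\ln\rho$. We check (3.2) in two cases.

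Suppose $\theta\le a/2$, and set $\theta_{i,j}=\rho\theta\le a$. We have $f(y+h)\ge f(y)+m\theta h$ and $m\ln\rho\le\rho$. This gives (3.2). The threshold is $T_0$, so (3.4) is not needed.

Suppose $\theta>a/2$, and set $\theta_{i,j}=\theta$. Stationarity gives $f(y)=s(\theta)$. For $h\ge-\ln2$, use $\theta e^h$ in the maximum defining $f(y+h)$. Since $s'\le m$,
$$\int_\theta^{\theta e^h}\frac s{\vartheta^2}\le\int_\theta^{\theta e^h}\frac{s(\theta)+m(\vartheta-\theta)}{\vartheta^2}\,d\vartheta$$
for either sign of $h$. Evaluating the right side gives
$$f(y+h)\ge f(y)+m\theta(e^h-1).$$
For our two shifts, $m(e^h-1)$ is at least $\nu$ and $\nu-1$, respectively. This proves (3.2).

It remains to check (3.4) when $T=T(\theta)\ne T_0$. Let $p=\Pr(X_1>T)\le m/n$. By Lemma 3.1, $1-p+pe^\theta=e^{\theta\nu}$. Therefore
$$pe^{\theta(1-\nu)}=1-(1-p)e^{-\theta\nu}\le p+\theta\nu\le\frac mn(1+2\theta).$$
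Using Lemma 3.1 again,
$$e^{-f_{i-1,j-1}}\le e^{-s(\theta)+\theta(1-\nu)}\le\frac{e^{-mI(u)}}{4m\,np}\le\frac{\Pr(Z(T)=m)}{np}=\frac{\Pr(Z_{-i}(T)=\ell)}m.$$

So Proposition 3.2 applies. Taking $\theta=b$ gives $f_{n,k}=f(\alpha-\rho v)\ge m\Phi_\alpha(a,b)-C(b/a)\ln m$. ∎

### 7.5 Proof of Lemma 4.1

*The instance.* Let $\bar r=\lceil\ln(1/\varepsilon)\rceil$. For $0\le r\le\bar r$, define $\lambda_r$ by $mI(\lambda_r/m)=r$. Take $\lambda_r\ge m$ in the scarce case and $\lambda_r\le m$ in the abundant case. Put $\omega_r=e^r/(r+1)^2$.

For large $n$, let each value be distributed as $\sum_r\omega_r\mathbf 1\{\zeta\le\lambda_r/n\}$, with $\zeta$ uniform on $[0,1]$. As $n\to\infty$,
$$\mathrm{OPT}\to\sum_r\omega_r\phi(\lambda_r),\qquad \phi(\lambda)=\mathbb E\min(\mathrm{Poi}(\lambda),\ell).$$
Chernoff's bound gives $\phi(\lambda_r)\ge\ell(1-e^{-r})$ in the scarce case. In the abundant case, restarting a Poisson process at its $m$-th arrival gives
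$$\lambda_r-\phi(\lambda_r)\le(1+\lambda_r)\Pr(\mathrm{Poi}(\lambda_r)\ge m)\le2me^{-r}.$$

*The optimal policy.* Let $R(q)=\sum_r\omega_r\min(q,\lambda_r)$ and $\mathcal G(x)=\max_{q\in\{0,\lambda_0,\dots,\lambda_{\bar r}\}}(R(q)-qx)$. For $x\ge0$ we have $n\mathbb E(X_1-x)_+=\mathcal G(x)$. So the dynamic program is the Euler scheme for the Lipschitz system
$$-V_j'=\mathcal G(\Delta_j),\qquad \Delta_j=V_j-V_{j+1},\qquad V_j(1)=0,\qquad V_{k+1}=0.$$
Here $V_j$ is the value when waiting for the $j$-th selection, and $V\to V_1(0)$.

The marginal values have the usual monotonicity [GvR94]. To see this, put $\Delta_{k+1}=\sum_r\omega_r$, so that $-\Delta_j'=\mathcal G(\Delta_j)-\mathcal G(\Delta_{j+1})$ for all $j\le k$. In reversed time, if $\Delta_{j+1}$ is non-negative and non-decreasing, it is a supersolution of this equation. Downward induction on $j$ then shows that $0\le\Delta_j\le\Delta_{j+1}$ and that $\Delta_j$ is non-increasing in $t$.

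We can therefore choose maximizing rates $q_j(t)\in\{\lambda_0,\dots,\lambda_{\bar r}\}$ that are non-decreasing in $t$. Let $N_t$ be the counting process with rate $q_t=q_{N_t+1}(t)$, where $q_{k+1}=0$. Then $V_1(0)=\mathbb E\int_0^1R(q_t)\,dt$. By the choice of $\varepsilon$,
$$\sum_r\omega_r\,\mathbb E\int_0^1\min(q_t,\lambda_r)\,dt\ge(1-\varepsilon)\min(1,k/\ell)\sum_r\omega_r\phi(\lambda_r). \tag{7.2}$$

*Extreme rates are rare.* Define
$$D_r=\mathbb E(k-N_1)+\mathbb E\!\int_0^1(q_t-\lambda_r)_+\,dt\ \text{ (scarce)},\qquad D_r=\mathbb E\!\int_0^1(\lambda_r-q_t)_+\,dt\ \text{ (abundant)}.$$
The expectation in (7.2) equals $k-D_r$ in the scarce case and $\lambda_r-D_r$ in the abundant case. Since $\varepsilon\le e^{1-r}$, our bounds on $\phi$ give
$$\sum_r\omega_rD_r\le(2+e)\,m\sum_r(r+1)^{-2}\le8m.$$
As all $D_r$ are non-negative, $D_r\le8m(r+1)^2e^{-r}$.

Differentiating $mI(\lambda/m)$ shows that $\lambda_r\ge\lambda_{r-1}+1$ in the scarce case, and that $\lambda_{r-1}\ge(1+1/m)\lambda_r$ in the abundant case. Also $\lambda_r\le2m+2r$, because $I(x)\ge x/2-1$. Hence every rate $q$ of index at least $r\ge1$ satisfies $q\le2m(r+1)|q-\lambda_{r-1}|$.

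Let $y_j(t)=\Pr(N_t<j)$ in the scarce case and $y_j(t)=\Pr(N_t\ge j)$ in the abundant case. Suppose $q_j(t)=\lambda_r$ with $r\ge1$. Since $q_j$ is monotone, the event defining $y_j(t)$ implies that some selection is made at a rate of index at least $r$, or, in the scarce case, that $N_1<k$. Bounding the probability of such a selection by the expected number of them gives
$$y_j(t)\le2m(r+1)D_{r-1}\le44\,m^2(r+1)^3e^{-r}.$$
The final bound is trivial for $r=0$. With $\sigma=-\ln y_j(t)$, it yields first $r\le2\sigma+C\ln m$, and then
$$r\le\sigma+C\ln m+3\ln(1+\sigma). \tag{7.3}$$

*Conclusion.* In both cases $y_j'=q_j(y_{j-1}-y_j)$.

In the scarce case, put $\sigma_j=-\ln y_{j+1}$ and $U_j=q_{j+1}/m$. By (7.3), $\sigma_0'=q_1\le C(m+\sigma_0)$. So $\sigma_j\le\sigma_0\le Cm$, and (7.3) gives $U_j\le C$. Also $y_k(1)\le D_{\bar r}$.

In the abundant case, add a function $y_{k+1}$ with $y_{k+1}(0)=0$ and $y_{k+1}'=\lambda_{\bar r}(y_k-y_{k+1})$. It satisfies $y_{k+1}\le\lambda_{\bar r}\int_0^1y_k\le D_{\bar r}$. Put $\sigma_j=-\ln y_j$, $U_0=1$, $U_j=q_j/m$ for $1\le j\le k$, and $U_{k+1}=\lambda_{\bar r}/m$. The rates are bounded below, so $y_j(t)$ is at least a constant times $t^j$.

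In both cases (4.1) holds, and (7.3) gives (4.2). Finally, (7.3) holds with $r=\bar r$ and $\sigma=\sigma_{k'}(1)$, which is the last claim. ∎

### 7.6 Proof of Lemma 4.2

Take $u,w,z,\beta$ from Lemma 2.1 at $\alpha'$, and put $B=w+\beta$.

*A moving average.* Let $J=J_t$ be binomial with parameters $k'$ and $\pi(t)=\ell(e^{z(t)/k'}-1)$. Note that $\pi(0)=0$ and $\pi(1)=1$. Put $W=wJ/(k'\pi)$. If $k'=0$, take $J=W=0$. Since $k'\pi\ge\ell z$,
$$\mathbb EW=w,\qquad \operatorname{Var}W\le\frac{w^2}{\ell z}.$$
Let $H(t)=\mathbb E\sigma_J(t)$. Then $H(1)=\sigma_{k'}(1)$, and $H(0^+)=0$ because $\Pr(J\ge1)=O(t)$.

For $J'\sim\mathrm{Bin}(k'-1,\pi)$ and any function $g$, we have
$$\mathbb E[Wg(J)]=w\,\mathbb Eg(J'+1),\qquad H'=\mathbb E\sigma_J'+k'\pi'\,\mathbb E(\sigma_{J'+1}-\sigma_{J'}).$$
Also $H=\mathbb E[\pi\sigma_{J'+1}+(1-\pi)\sigma_{J'}]$ and $k'\pi'=w(\ell+\pi)$. Combining these identities,
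$$H'=\mathbb E\big[\sigma_J'+W(\ell\sigma_J-m\sigma_{J-1})\big]+wH.$$
For all real $x$ and all $W\ge0$, we have $U(1-e^x)\le\Psi(U,W)-Wx$. Applying this to (4.1), with $U=U_J$, gives
$$H'\le\mathbb E\big[m\Psi(U,W)-W\sigma_J\big]+wH. \tag{7.4}$$

*Expansion around the curve.* We use two identities:
$$\Psi(U,W)=WI(U)+W\ln W-(W-1)U,$$
$$-(w-1)(U-u)=\beta\,[I(U)-I(u)-I(U/u)].$$
They give
$$\mathbb E\Psi(U,W)=\mathbb E[(W+\beta)I(U)]+\Psi(u,w)-BI(u)+e_1+e_2, \tag{7.5}$$
where
$$e_1=\mathbb E[W\ln(W/w)],\qquad e_2=\mathbb E[-(W-w)(U-u)-\beta I(U/u)].$$
Both errors vanish or are negative when $k'=0$. For $k'\ge1$, put $\Lambda=w\ln(1+1/(\ell z))$, and for $k'=0$ put $\Lambda=0$. Jensen's inequality gives $e_1\le w\ln(\mathbb EW^2/w^2)\le\Lambda$.

Since $U,u\le C$, we have $e_2\le C\,\mathbb E|W-w|\le Cw$. Moreover, by item 2 of Lemma 2.1,
$$\beta I(U/u)\ge\frac{\beta\,(U-u)^2}{2u\max(U,u)}\ge\frac{w(U-u)^2}C.$$
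Completing the square gives $e_2\le C\operatorname{Var}(W)/w\le Cw/(\ell z)$. Together, the two bounds show that $e_2\le C\Lambda$.

To handle the logarithm in (4.2), use $x\ln y\le x\ln x+y$ with $y=(1+\sigma_J)/(me^z)$, once with $x=W/w$ and once with $x=1$. This gives
$$\mathbb E[(W+\beta)\ln(1+\sigma_J)]\le B\Big(\ln m+z+\frac{1+H}{me^z}\Big)+e_1. \tag{7.6}$$

*Gronwall's inequality.* Let $D=H-mI(u)$, so that $D(0^+)=0$. Insert (7.5), (4.2) and (7.6) into (7.4). Using $\frac d{dt}I(u)=\Psi(u,w)$ and $I(u)\le e^{z+5}$, we obtain
$$D'\le B(1+3e^{-z})D_++CB(\ln m+z)+Cm\Lambda .$$
Since $w\,dt=dz$ and $\int\beta\le5$,
$$\int_t^1B(1+3e^{-z})\le\alpha'-z(t)+C.$$
Therefore
$$D(1)\le Ce^{\alpha'}\Big(\ln m+m\int_0^\infty e^{-z}\ln\Big(1+\frac1{\ell z}\Big)dz\Big)\le Ce^{\alpha'}\ln m .$$
As $I(u(1))=\mathcal E(\alpha')$, the lemma follows. ∎

### 7.7 Proof of Corollary 1.2

Item 1 follows from (2.1) and $\mathcal E(0)=\kappa$.

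For item 2, let $\alpha\to1$. By Lemma 2.1, $a\to0$ and $r=b/a$ stays bounded. Hence
$$u=1-\frac{\theta-a}2+O(a^2),\qquad w=1+\frac{\theta+a}2+O(a^2).$$
The condition $t(b)=1$ becomes $\ln r+1/r=3+o(1)$, so $r\to r_*$. Then
$$\alpha-1=\int_0^1(w-1)\,dt\sim\frac{a(r-1)^2}{4r},\qquad \mathcal E(\alpha)=I(u(b))\sim\frac{a^2(r-1)^2}8 .$$
Thus $\mathcal E(\alpha)\sim\kappa'(\alpha-1)^2$, and Theorem 1.1 applies.

For item 3, the upper bound on $\ln(1/L_{k,\ell})$ follows from Theorem 1.1 and (2.1). For the lower bound, take $a=1$ in (3.6). Since $I(u(\theta))\le\theta$, there is an absolute constant $C_0$ with
$$\ln(2/L_{k,\ell})\ge mb\,(\alpha-C_0-\ln b)\qquad\text{for all }b\ge1.$$
If $\alpha\ge C_0+1$, take $b=e^{\alpha-C_0-1}$. Otherwise $2\ln2\le\alpha\le C_0+1$. On this range $\mathcal E$ is bounded away from zero, so Theorem 1.1 gives the claim for large $\ell$. Finitely many pairs $(k,\ell)$ remain. For these it suffices that $L_{k,\ell}<1$, which holds because one selection already earns $\mathrm{CR}_\ell\,\mathrm{OPT}/\ell$. ∎

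### 7.8 Proof of Theorem 1.4

Put $c=\sum_j\eta_j$, and suppose that the theorem fails. Then, along some sequence $n\to\infty$, there are distributions $F_n$ with $\limsup V/\mathrm{OPT}\le c$.

*A limiting instance.* Put
$$R_n(q)=n\int_0^{\min(q/n,1)}F_n^{-1}(1-x)\,dx,$$
and scale the values so that $R_n(1)=1$. These functions are concave and non-decreasing, with $0\le R_n(q)\le1+q$. Along a subsequence, they converge locally uniformly on $(0,\infty)$ to a function $R$ with the same properties.

We have $\mathrm{OPT}=\mathbb ER_n(nB_n)$ with $B_n\sim\mathrm{Beta}(\ell,n-\ell)$ [MGLP24, proof of Proposition 2.1]. The variables $nB_n$ converge in law to $\Gamma_\ell$ and have bounded second moments. So $\mathrm{OPT}\to\mathbb ER(\Gamma_\ell)$.

Consider piecewise continuous rates $q_j(t)$ that are positive on $(0,1)$ and bounded on compact subsets of $[0,1)$. Let $p_j(t)$ be the probability that the associated counting process is waiting for its $j$-th selection at time $t$. Run the discrete policy with acceptance probabilities $q_j(i/n)/n$. Count its reward on $[\delta,1-\delta]$, and let $n\to\infty$ and then $\delta\to0$. This shows that
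$$\sum_j\int_0^1p_jR(q_j)\,dt\le\liminf V\le c\,\mathbb ER(\Gamma_\ell). \tag{7.7}$$

Now take $q_j=\gamma_\ell^{-1}(g_j)$. Since $\ell\,(\gamma_{\ell+1}\circ\gamma_\ell^{-1})'=\gamma_\ell^{-1}$, (6.1) gives $Q_j'=q_j(Q_{j-1}-Q_j)$. Hence $p_j=Q_{j-1}-Q_j=\eta_jg_j'$. The left side of (7.7) then equals $c\,\mathbb ER(\Gamma_\ell)$, so these rates are optimal for $R$.

*Consequences of optimality.* For $t\in(0,1)$, let $V_j(t)$ be the continuation value of this policy, with $V_{k+1}=0$. It is finite because $p_j(t)>0$. Put $\Delta_j=V_j-V_{j+1}$ and
$$D_j=-V_j'=R(q_j)-q_j\Delta_j .$$
Replacing $q_j$ by a constant $q>0$ on $[t,t+h]$ changes the reward by
$$h\,p_j(t)\,[R(q)-q\Delta_j(t)-D_j(t)]+o(h).$$
So $D_j=\max_{q>0}(R(q)-q\Delta_j)\ge0$, and $\Delta_j(t)$ is a supergradient of $R$ at $q_j(t)$.

As $t\downarrow0$, every $q_j(t)$ tends to $0$. So all the $\Delta_j(t)$ tend to the limiting slope of $R$ at $0$. This slope is finite, because $\Delta_1\le V_1$ and $V_1$ is bounded near $0$.

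Let $E=\Delta_k-\Delta_{k-1}=2V_k-V_{k-1}$, so that $E(0^+)=0$. Using $q_{k-1}$ in the maximum that defines $D_k$ gives $D_{k-1}\le D_k+q_{k-1}E$. Hence
$$E'=D_{k-1}-2D_k\le q_{k-1}E-D_k .$$
With $S(t)=\exp(-\int_0^tq_{k-1})$, it follows that
$$\int_0^tSD_k\le-S(t)E(t)\le S(t)V_{k-1}(t).$$
The right side tends to $0$ as $t\uparrow1$. Indeed, it is proportional to the expected reward from those paths that wait for selection $k-1$ throughout $[1/2,t]$, counted after time $t$, and the total reward is finite.

Therefore $D_k\equiv0$. So $V_k$ is constant and $R(q_k)=V_kq_k$. As $q_k$ takes every positive value and $R(1)=1$, we get $R(q)=q$.

For this $R$, the reward is the expected number of selections, and large constant rates earn almost $k$. But our optimal policy earns $\sum_jQ_j(1)\le kQ_1(1)=k\,\mathrm{CR}_\ell<k$. This is a contradiction. ∎

## 8 Further related works

For $k=\ell$, Brustle, Perez-Salazar and Verdugo [BPV25] obtained the system (6.1) independently of [MGLP24]. Jiang, Ma and Zhang [JMZ22] gave linear programs for the ratio at fixed $n$. Their numerical values, as tabulated in [BPV25], already suggest a gap: for $k=\ell=2$ they give $0.8347$ at $n=1000$, against $0.8293$ from the system. Theorem 1.4 proves that a gap persists in the limit, for all $k\ge2$ and all $\ell$. Kong and Murthy [KM26] study the different regime in which the distribution is fixed as $n$ grows.

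Exponentially small losses also appear in overbooking models, where only the best few of the $k$ selected values count [EFN18, Har25]. Here every selected value counts, so those objectives differ from ours.

For $k=\ell=1$, it was recently proved that choosing the order attains exactly the i.i.d. constant. See Li [Li26], who also describes concurrent proofs by Peng and Tang [PT26] and by Singhal. Theorem 1.3 is an analogue at the level of exponents for $k=O(\ell)$, and its proof does not use their arrival-time method.
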